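\documentclass[10pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newcommand{\proof}{\noindent\textit{Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\OK}{\mathcal{O}_K}

\begin{document}
\title{Equations for an Enriques threefold\\ with good reduction everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We construct a smooth projective threefold of Kodaira dimension zero over the ring of integers of $\Q(\sqrt{17})$, a ring over which there are no abelian schemes. The threefold is simply connected, all its cohomology is algebraic, and it has the plurigenera of an Enriques surface. It is defined over $\Q$, where its only bad prime is $17$. Its canonical double cover is a Calabi--Yau threefold that does not acquire good reduction at $17$ over any extension.
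\end{abstract}

\section{Introduction and statement of results}

Few varieties have good reduction at every prime of a small number field. Fontaine~\cite{Fon} and Abrashkin~\cite{Abr} showed that the generic fiber of a smooth proper scheme over $\Z$ has $h^{i,j}=0$ whenever $i\neq j$ and $i+j\leq3$. This excludes abelian varieties, K3 surfaces and Calabi--Yau threefolds. Bernasconi, Martin and Patakfalvi~\cite{BMP} ask whether such a scheme can have non-negative Kodaira dimension. In dimension at most three an example must have pluricanonical forms but no holomorphic forms.

The first candidates are the Enriques surfaces, and Schr\"oer~\cite{Schr} has excluded them according to their type in characteristic two. If the canonical double cover is \'etale there, it is a K3 surface over $\Z$, which is impossible. The remaining case is settled by a study of surfaces over $\mathbf{F}_2$. Here the exceptional surfaces, whose equations were found by Salomonsson~\cite{Sal}, need a separate argument.

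We shall see that the first of these steps breaks down in dimension three. By an \emph{Enriques threefold} we mean a smooth projective threefold in characteristic zero with $h^1(\mathcal O)=h^2(\mathcal O)=0$, whose plurigenus $P_n$ is $0$ for odd $n$ and $1$ for even $n$. Such a threefold has Kodaira dimension zero, so it is not uniruled. Its \emph{canonical cover} is obtained, up to birational equivalence, by extracting the square root of a bicanonical form.

Throughout, $K=\Q(\sqrt{17})$ and $\OK$ is its ring of integers. By a theorem of Schoof~\cite{Schoof}, which we quote only for comparison, there is no non-zero abelian scheme over $\OK$. Let $(x:y:z)$ and $(u:v:w)$ be coordinates on two projective planes. We consider the threefold $Y$ with equation
\begin{equation}\label{eq}
(x+y+z)(xy+yz+zx)\,uvw+(u+v)(v+w)(w+u)\,xyz=0
\end{equation}
and its birational involution
\[
\iota\colon\bigl((x:y:z),(u:v:w)\bigr)\longmapsto\bigl((x^{-1}:y^{-1}:z^{-1}),(v:u:w)\bigr).
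\]

\begin{The}\label{first}
The quotient $Y/\iota$ has a smooth projective model $X$ over $\Q$ that extends to a smooth projective scheme over $\Z[1/17]$, and such that $X_K$ extends to a smooth projective scheme $\mathcal X$ over $\OK$.
\end{The}

\begin{The}\label{second}
$i)$ The threefold $X$ is an Enriques threefold, and $X(\C)$ is simply connected.

$ii)$ Its Hodge numbers $h^{i,j}$ vanish for $i\neq j$, and $h^{1,1}=61$.

$iii)$ For every homomorphism from $\OK$ to a finite field $\mathbf F_q$ we have
\[
\#\mathcal X(\mathbf F_q)=1+61q+61q^2+q^3 .
\]
\end{The}

The threefold $Y$ is not new. It is birational to a fiber product of rational elliptic surfaces in the sense of Schoen~\cite{Schoen}, formed from one of Beauville's pencils~\cite{Bea}, and it is the rigid Calabi--Yau threefold of level $17$ found by Sch\"utt~\cite{Schu}. Involutions of Calabi--Yau threefolds that change the sign of the volume form are also well known, see for instance~\cite{Lee}. Our contribution is the smooth model of the quotient. The next theorem describes what happens at the two primes where the involution causes difficulties.

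\begin{The}\label{third}
$i)$ The fibers of $\mathcal X$ in characteristic two have a non-zero regular $3$-form.

$ii)$ The canonical cover of $X$ is $Y$. No smooth proper variety birational to $Y$ over a finite extension of $\Q_{17}$ has good reduction.
\end{The}

Thus the good reduction of $X$ is not inherited from the cover. Modulo $17$ the cover acquires a node, at which two fixed points of $\iota$ collide. On the quotient this degeneration has a simultaneous resolution once the two points are rational.

We fall short of an example over $\Z$ by one square root. Fourteen of the sixteen fixed points are rational and the other two are conjugate over $K$, so $H^2(X)$ is ramified at $17$. I do not know whether there is an Enriques threefold over $\Z$.

\section{Proof of theorem~\ref{first}}

We first resolve $Y$ over $\Z$, equivariantly and except for one point. We then blow up fixed points until the quotient is smooth, and finally treat the remaining point.

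\subsection{The elliptic surface}

Put
\[
F=\frac{(x+y+z)(xy+yz+zx)}{xyz}=1+\frac{(x+y)(y+z)(z+x)}{xyz}.
\]
Blow up the three coordinate points of $\PP^2_\Z$. On the resulting toric surface, $F$ has a simple pole along the boundary hexagon. The base locus of $F$ consists of six disjoint sections, one in the interior of each side. Blowing them up gives a smooth projective surface $S$ over $\Z$ and a flat morphism $F\colon S\to\PP^1_\Z$. Its fibers are anticanonical, and the last six exceptional curves are sections of it. Let $O$ be the one over $(1:-1:0)$.

The fiber $F=\infty$ is the hexagon. The fiber $F=0$ is $L+L'$, where $L$ is the line $x+y+z=0$ and $L'$ is the conic. The fiber $F=1$ is $M_1+M_2+M_3$, given by $y+z=0$, $z+x=0$ and $x+y=0$. These five curves are smooth over $\Z$. The curves $L$ and $L'$ meet where $x^2+xy+y^2=0$, hence transversally except in characteristic three. Any two of the $M_i$ meet transversally in every characteristic, and all three meet only in characteristic two.

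We call a point \emph{critical} if $F$ is not smooth there. Outside the torus the only critical points are the vertices of the hexagon. On the torus write $F=AB$, with $A=x+y+z$ and $B=x^{-1}+y^{-1}+z^{-1}$. Then $dF=0$ means $x^2B=y^2B=z^2B=A$. So in every characteristic the critical points on the torus are those of $L\cap L'$, where $F=0$, those of $M_i\cap M_j$, where $F=1$, and $e=(1:1:1)$, where $F=9$.

Let $\tau$ be the involution of $S$ that inverts $x,y,z$, and $\sigma$ the one that interchanges the first two coordinates. They commute and preserve $F$. The involution $\tau$ interchanges $L$ and $L'$ and preserves each $M_i$. The involution $\sigma$ preserves $L$ and $L'$ and interchanges $M_1$ and $M_2$.

\subsection{The fiber product}

Let $Y_0\subset S\times S$ be the fiber product of $F$ and $1-F$, with coordinates $u,v,w$ on the second factor. Its equation is $F(P)+F(Q)=1$, which is~(\ref{eq}). It is integral and flat over $\Z$, and $\iota=(\tau,\sigma)$ acts on it.

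The scheme $Y_0$ is smooth over $\Z$ at $(P,Q)$ unless both $P$ and $Q$ are critical. In that case either $(F(P),F(Q))$ is one of $(\infty,\infty)$, $(0,1)$, $(1,0)$, or else $P=Q=e$ and $9+9=1$. We write $\xi$ for the point $(e,e)$ in characteristic $17$.

Let $Y_1\to Y_0$ be the blowing up of the $36$ sections given by pairs of vertices of the hexagons, and of the product of the ideals of the four divisors
\[
L\times M_1,\qquad L'\times M_2,\qquad M_1\times L,\qquad M_2\times L'.
\]
The involution interchanges the first two divisors and preserves each of the others, so it lifts to $Y_1$. The map $Y_1\to Y_0$ is an isomorphism over the smooth locus and near $\xi$.

\begin{Pro}\label{Y1}
The scheme $Y_1$ is smooth over $\Z$ outside $\xi$.
\end{Pro}
\proof
Along each of the $36$ sections the equation is $ab=cd$ in \'etale coordinates, and the blowing up is smooth. By symmetry it remains to consider a pair of critical points with values $(0,1)$. The local equation is $h_1h_2=g_1g_2g_3$, where $h_1,h_2$ define $L,L'$ on the first factor and $g_i$ defines $M_i$ on the second. At our point both $h_i$ vanish, and so do at least two of the $g_i$.

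We have adjoined the ratios $(h_1:g_1)$ and $(h_2:g_2)$. The result is covered by three charts, on which respectively
\begin{gather}
g_1=\alpha h_1,\qquad h_2=\alpha g_2g_3,\label{c1}\\
g_2=\beta h_2,\qquad h_1=\beta g_1g_3,\label{c2}\\
h_1=\alpha'g_1,\qquad h_2=\beta'g_2,\qquad g_3=\alpha'\beta'.\label{c3}
\end{gather}
It suffices to show that each system has independent differentials. It then defines a smooth scheme of relative dimension three, which agrees locally with $Y_1$ for reasons of dimension.

In~(\ref{c1}) we have $g_1=0$ and $g_2g_3=0$. The differentials are $dg_1-\alpha\,dh_1$ and $dh_2-\alpha\,d(g_2g_3)$. The form $d(g_2g_3)$ is either zero or independent of $dg_1$, and $dg_1$ and $dh_2$ are non-zero. So the two differentials are independent. The same holds for~(\ref{c2}).

A point of~(\ref{c3}) outside the other charts has $\alpha'=\beta'=0$, and hence $g_3=0$. The differentials there are
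\[
dh_1-g_1\,d\alpha',\qquad dh_2-g_2\,d\beta',\qquad dg_3 .
\]
They can be dependent only if $g_1=g_2=g_3=0$ and $dh_1$ is proportional to $dh_2$. The first condition forces characteristic two and the second forces characteristic three, so this never happens.
\qed

\subsection{The fixed points}

The involution $\tau$ takes each side of the hexagon to the opposite side. So in every characteristic its fixed points are $(\pm1:\pm1:1)$. On the second factor put
\[
r=-u/v,\qquad m=(u+v)/w.
\]
These are coordinates on an open subset $U\cong\Gm^2$ of $S$, on which $O$ is the curve $r=1$. We have
\begin{equation}\label{rm}
\sigma(r,m)=(r^{-1},m),\qquad F=(m+1)\Bigl(1+\frac{2-r-r^{-1}}{m}\Bigr).
\end{equation}
The complement of $U\cup\tau U$ lies in the fibers over $1$ and $\infty$ and in four disjoint sections, which $\sigma$ interchanges in pairs. Hence every fixed point of $\sigma$ with $F\neq1,\infty$ lies on $O$, on $\tau O$, or on the curve $r=-1$ in $U$. On this last curve $F=(m+1)(m+4)/m$.

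In characteristic zero it follows that $\iota$ has sixteen fixed points $(P,Q)$, all in the smooth locus of $Y_0$. Three choices of $P$ have $F(P)=1$, and then $Q$ lies on $O$ or $\tau O$, or has $r=-1$ and $m\in\{-1,-4\}$. The fourth choice is $P=e$. Then $F(Q)=-8$, so $Q$ lies on $O$ or $\tau O$, or has $r=-1$ and
\[
m^2+13m+4=0.
\]
The roots of this equation are $m_{1},m_2=(-13\pm3\sqrt{17})/2$.

Let $Y_2\to Y_1$ be the blowing up of the closure of the two fixed points with $P=e$ and $Q\in O\cup\tau O$. Let $Y_3\to Y_2$ be the blowing up of the closure of the other fourteen. Put $X_0=Y_3/\iota$. This is a projective scheme over $\Z$, and $X$ is by definition its generic fiber.

The \emph{fixed ideal} of an involution is the ideal generated by all $\iota(b)-b$. The following criterion is due to Kir\'aly and L\"utkebohmert~\cite{KL}.

\begin{Lem}\label{quot}
Let $\iota$ be a non-trivial involution of an integral smooth quasi-projective $\Z$-scheme. If the fixed ideal is locally principal, then the quotient is smooth over $\Z$.
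\end{Lem}
\proof
The quotient map is \'etale at a point that is moved by $\iota$. Let $R$ be the local ring at any other point. The fixed ideal of $R$ is generated by a single element $\iota(\theta)-\theta$. For $b\in R$, the elements $c=(\iota(b)-b)/(\iota(\theta)-\theta)$ and $b-c\theta$ are invariant. So $R$ is free over $R^\iota$ with basis $1,\theta$. The quotient map is therefore finite and faithfully flat, and smoothness descends along such maps.
\qed

Over $\Z[1/2]$ the fixed scheme of an involution on a smooth scheme is smooth. So in odd characteristic, and outside $\xi$, the fixed scheme in $Y_1$ is \'etale and equal to the closure of the sixteen points. There are \'etale coordinates along it on which $\iota$ acts by $-1$. After the blowing up the fixed ideal is that of the exceptional divisor. By lemma~\ref{quot}, $X_0$ is smooth in odd characteristic outside the points coming from $\xi$.

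\subsection{Characteristic two}

Here a fixed point of $Y_0$ has $P=e$ and $F(Q)=0$. So there are just two of them, with $Q$ on $O$ and on $\tau O$. They are interchanged by the automorphism $(1,\tau)$ of $Y_0$, which commutes with $\iota$, so it is enough to consider the first.

It has $r=m=1$, and $dF=dm$ at $Q$ by~(\ref{rm}). Hence $Y_0$ is smooth at this point, and $(x/z,\,y/z,\,r)$ is an \'etale map from a neighbourhood to $\Gm^3$. This map takes the point to the identity and $\iota$ to the inversion, and it is an isomorphism on completed local rings. Eight of the sixteen fixed points specialise to our point, and they correspond to $(\pm1,\pm1,\pm1)$. The one that was blown up first corresponds to $(1,1,1)$.

The next lemma and lemma~\ref{quot} therefore show that $X_0$ is smooth in characteristic two. The idea of blowing up colliding sections one after another is used for Kummer surfaces by Lazda and Skorobogatov~\cite{LS}.

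\begin{Lem}
Blow up the identity section of $\Gm^3$ over $\Z$. The strict transforms of the other seven sections $(\pm1,\pm1,\pm1)$ are then disjoint. After they are blown up as well, the fixed ideal of the inversion is locally principal.
\end{Lem}
\proof
By symmetry we may use the chart $x_1=1+s$, $x_i=1+sw_i$ for $i=2,3$. Here $\iota(s)=-s/x_1$ and $\iota(w_i)=w_ix_1/x_i$, so
\[
\iota(s)-s=-\frac{s(s+2)}{x_1},\qquad \iota(w_i)-w_i=\frac{sw_i(1-w_i)}{x_i}.
\]
The fixed ideal is $sJ$, where $J=\bigl(s+2,\,w_2(1-w_2),\,w_3(1-w_3)\bigr)$. The ideal $J$ defines disjoint sections, which are the strict transforms that meet this chart. Away from them the fixed ideal is $(s)$.

The group $\mathrm{GL}_3(\Z)$ permutes the seven sections transitively, so we need only look near $s=-2$, $w_2=w_3=0$. Put $w_1=1+x_1^{-1}$. Then $w_1,w_2,w_3$ are coordinates that cut out this section, and $\iota(w_j)=\lambda_jw_j$ with
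\[
\lambda_1=x_1,\qquad\lambda_2=x_1/x_2,\qquad\lambda_3=x_1/x_3 .
\]
Each $\lambda_j-1$ is $s$ times a unit, and each $\lambda_k/\lambda_j-1$ lies in $s\cdot(w_2,w_3)$. Take the chart of the second blowing up with coordinates $w_j$ and the ratios $w_k/w_j$. There $\iota(w_j)-w_j$ is $sw_j$ times a unit, and $\iota$ changes the ratios by multiples of $sw_j$. So the fixed ideal is $(sw_j)$.
\qed

We have now proved that $X_0$ is smooth over $\Z[1/17]$.

\subsection{Characteristic seventeen}

We extend scalars to $\OK$. Near $\xi$ we use on $S\times S$ the coordinates $m$ and
\[
a_1=\frac{x-z}{x+z},\qquad a_2=\frac{y-z}{y+z},\qquad a_3=\frac{u-v}{u+v}.
\]
The involution fixes $m$ and changes the signs of the $a_i$. The point $\xi$ is $a=0$, $m=2$. Since $2-r-r^{-1}=4/(1-a_3^2)$, the equation $m\,(F(P)+F(Q)-1)=0$ becomes
\begin{equation}\label{node}
(m-m_1)(m-m_2)+G(a,m)=0,
\end{equation}
where $G$ is even in $a$ and
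\[
G=8m(a_1^2-a_1a_2+a_2^2)+4(m+1)a_3^2+(\text{terms of order}\geq4\text{ in }a).
\]
The quadratic form is non-degenerate at $\xi$. In particular $\xi$ is an ordinary double point of its fiber.

Near $\xi$ the scheme $Y_3$ is the blowing up of the ideal $(a_1,a_2,a_3)$. The three charts are treated alike, so put $a_1=\rho$, $a_2=\rho b_2$, $a_3=\rho b_3$. The involution only changes the sign of $\rho$. With $s=\rho^2$, the quotient has the equation
\[
(m-m_1)(m-m_2)+s\,G_1(s,b_2,b_3,m)=0.
\]
The points over $\xi$ have $s=0$ and $m=2$. On this plane $G_1=0$ is a smooth conic, so at each of its points some $\partial G_1/\partial b_i$ is non-zero.

Let $D_1$ be the closure of the exceptional divisor belonging to the fixed point $m=m_1$. In our chart its ideal is $(s,m-m_1)$. We define $\mathcal X$ to be the blowing up of $X_0\otimes\OK$ along $D_1$. This changes nothing where $X_0$ is smooth, since $D_1$ is a Cartier divisor there. So we need only check the points over $\xi$.

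In the chart $s=(m-m_1)s'$ the equation is
\[
m-m_2+s'G_1=0 .
\]
If $s'=0$, the derivative with respect to $m$ is $1$. If $s'\neq0$, then $G_1=0$ and the derivative with respect to some $b_i$ is non-zero. In the chart $m-m_1=ns$ the equation is
\[
n(ns+m_1-m_2)+G_1=0 .
\]
The points outside the previous chart have $n=0$, hence $G_1=0$, and again the derivative with respect to some $b_i$ is non-zero. So $\mathcal X$ is smooth over $\OK$. It is projective by construction, and theorem~\ref{first} is proved.

\section{Proof of theorem~\ref{second}}

In this section the $Y_i$ denote the generic fibers. Thus $Y_3$ is $Y_1$ blown up in sixteen points, and $Y_3\to X$ is a double cover ramified along the sixteen exceptional planes.

We begin with the plurigenera. The divisor $Y_0\subset S\times S$ is anticanonical, so its dualising sheaf has a generator $\Omega$. The singularities of $Y_0$ are ordinary double points. Hence $\Omega$ is regular on $Y_3$, and $\Omega^{\otimes n}$ spans the $n$-canonical forms. At a fixed point of $Y_0$ the involution acts by $-1$ on a three-dimensional tangent space, so $\iota^*\Omega=-\Omega$.

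Pluricanonical forms on $X$ pull back to invariant ones. So $P_n(X)=0$ for odd $n$ and $P_n(X)\leq1$ for even $n$. Near an exceptional plane $\rho=0$, the form $\Omega$ is a unit times $\rho^2\,d\rho\wedge db_2\wedge db_3$. With $s=\rho^2$, its square is a unit times $s\,(ds\wedge db_2\wedge db_3)^{\otimes2}$, which is regular on $X$. Hence $P_n(X)=1$ for even $n$.

Next consider the fibration $\pi\colon Y_1\to\PP^1$ given by $F(P)$. Its general fiber is a product $E\times E'$ of elliptic curves. Since $\pi$ has a section, the fundamental group of $E\times E'$ surjects onto that of $Y_1(\C)$, by~\cite[Lemma~1.5]{Nori}. The divisors $\{Q\in O\}$ and $\{P\in O\}$ are copies of the simply connected surface $S$, and they contain a copy of $E$ and of $E'$ respectively. So $Y_1(\C)$ and $Y_3(\C)$ are simply connected. The quotient of a simply connected manifold by an involution with a fixed point is simply connected~\cite{Arm}. Thus $X(\C)$ is simply connected.

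To compute the cohomology, let $j$ be the inclusion into $\PP^1$ of the complement of $\{0,1,\infty,9,-8\}$. On this open set let $V$ and $V'$ be the local systems formed by $H^1(E)$ and $H^1(E')$. They are absolutely irreducible, since the pencil is not isotrivial. The local monodromies are unipotent. For $V$ they are non-trivial exactly at $0,1,\infty,9$, and for $V'$ exactly at $0,1,\infty,-8$. In particular none of the self-dual systems $V$, $V'$ and $V\otimes V'$ has invariants.

For such a system $W$, the dimension of $H^1(\PP^1,j_*W)$ is the sum of the codimensions of the local invariants, minus twice the rank. This gives $4-4=0$ for $V$ and $V'$, and $5\cdot2-8=2$ for $V\otimes V'$.

By the decomposition theorem, $H^*(Y_1,\Q)$ is the sum of the cohomology of the sheaves $j_*j^*R^k\pi_*\Q$ and of summands supported on singular fibers. There are no summands of the second kind at $9$ and $-8$, because there one factor of the fiber product is a smooth family and the other has irreducible fibers. Those at $0$, $1$ and $\infty$ come by Gysin maps from the components of the fibers. These are rational surfaces defined over $\Q$, so they contribute nothing to $H^3$.

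It follows that $H^3(Y_1,\C)$ has dimension two, and so it is spanned by $\Omega$ and its conjugate. It also follows that $H^2(Y_1,\Q)$ is spanned by fiber components and the two divisors $\{P\in O\}$ and $\{Q\in O\}$. Passing to $Y_3$ adds sixteen divisors defined over $K$. Taking invariants, we find that $H^3(X,\Q)=0$ and that $H^2(X,\Q)$ is spanned by divisors defined over $K$. Hence $h^{i,j}(X)=0$ for $i\neq j$, which also completes the proof of~$i)$.

Only the fibers over $0$, $1$ and $\infty$ contribute to the Euler characteristic of $Y_1$, and they do so through the exceptional sets. These are twelve lines and $36$ quadrics. So the Euler characteristic is $24+144=168$ for $Y_1$, and $168+32=200$ for $Y_3$. For $X$ it is $(200+48)/2=124$, whence $b_2(X)=61$. This proves~$ii)$.

Finally, the Galois group of $K$ acts trivially on $H^{2i}(X_{\overline K},\Q_\ell(i))$ for all $i$, by the above and Poincar\'e duality. Part~$iii)$ follows from smooth proper base change and the Lefschetz trace formula.

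\section{Proof of theorem~\ref{third}}

We return to the schemes over $\Z$. The divisor $Y_0\subset S\times S$ is anticanonical relative to $\Z$, so we may choose $\Omega$ to generate $\omega_{Y_0/\Z}$. Let $W\subset Y_0\otimes\OK$ be the open set of smooth points at which $\iota$ acts freely. Then $W/\iota$ is an open subset of $\mathcal X$ that is dense in every fiber. The form $\Omega^{\otimes2}$ descends to a nowhere vanishing bicanonical form on it. We have seen that this form is also regular on the generic fiber. So it is regular in codimension one, and hence on all of $\mathcal X$.

In characteristic two $\Omega$ is itself invariant. It therefore descends to a non-zero rational $3$-form on the fiber of $\mathcal X$. The square of this form is regular and the fiber is smooth, so the form is regular. This proves~$i)$.

Since $\Omega$ is an anti-invariant square root of the bicanonical form of $X$, the canonical cover is $Y$. Put $H=H^3(Y_{1,\overline\Q},\Q_7)$. By proposition~\ref{Y1}, $H$ is unramified outside $7$ and $17$, and crystalline at $7$. By~(\ref{node}), the fiber of $Y_1$ at $17$ has a single ordinary double point. The Picard--Lefschetz formula~\cite[Exp.~XV]{SGA7} then shows that inertia at $17$ acts unipotently on $H$.

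Suppose that this action is trivial. We use the following theorem of Fontaine~\cite{Fon}. If a $7$-adic representation of the Galois group of $\Q$ is unramified outside $7$, and crystalline at $7$ with Hodge--Tate weights in $[0,3]$, then it is a successive extension of powers of the cyclotomic character. This would apply to $H$ up to duality. But $H$ is non-zero and pure of odd weight, a contradiction. So inertia at $17$ has infinite image, and no finite extension makes $H$ unramified. This agrees with the level $17$ computed in~\cite{Schu}.

Now let $Y'$ be smooth and proper over a finite extension of $\Q_{17}$, and birational to $Y$. The graph of the birational map induces a Galois equivariant map from $H$ to $H^3(Y',\Q_7)$. After an embedding of the ground field in $\C$, it comes from a morphism of Hodge structures that is injective on $H^{3,0}$ and on $H^{0,3}$. These span $H^3(Y_1,\C)$, so the map is injective. Hence $H^3(Y',\Q_7)$ is ramified, and $Y'$ does not have good reduction. This proves~$ii)$.

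\begin{thebibliography}{99}

\bibitem{Abr} V.~A.~Abrashkin, \emph{Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture}, Math. USSR-Izv. 35 (1990).

\bibitem{Arm} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968).

\bibitem{Bea} A.~Beauville, \emph{Les familles stables de courbes elliptiques sur $\PP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris 294 (1982).

\bibitem{BMP} F.~Bernasconi, G.~Martin and Zs.~Patakfalvi, \emph{On surfaces with smooth projective models over $\Z$}, arXiv:2601.13277.

\bibitem{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{Fon} J.-M.~Fontaine, \emph{Sch\'emas propres et lisses sur $\Z$}, Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency, 1993.

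\bibitem{KL} F.~Kir\'aly and W.~L\"utkebohmert, \emph{Group actions of prime order on local normal rings}, Algebra Number Theory 7 (2013).

\bibitem{LS} C.~Lazda and A.~Skorobogatov, \emph{Reduction of Kummer surfaces modulo 2 in the non-supersingular case}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\bibitem{Lee} N.-H.~Lee, \emph{Calabi--Yau threefolds with non-Gorenstein involutions}, arXiv:2111.11125.

\bibitem{Nori} M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem{Sal} P.~Salomonsson, \emph{Equations for some very special Enriques surfaces in characteristic two}, arXiv preprint, 2003.

\bibitem{Schoen} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988).

\bibitem{Schoof} R.~Schoof, \emph{Abelian varieties over real quadratic fields with good reduction everywhere}, preprint.

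\bibitem{Schr} S.~Schr\"oer, \emph{There is no Enriques surface over the integers}, Ann. of Math. 197 (2023), arXiv:2004.07025.

\bibitem{Schu} M.~Sch\"utt, \emph{New examples of modular rigid Calabi--Yau threefolds}, Collect. Math. 55 (2004).

\end{thebibliography}
\end{document}
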